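\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}
\setenumerate{label={\rm(\alph{*})}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bD}{\mathbf D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
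\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of partial boundary regularity]
{A short proof of partial boundary regularity for the Navier--Stokes equations in irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B65, 76D03}

\begin{abstract}
We give a short proof of Breit's criterion for the H\"older continuity of suitable weak solutions to the Navier--Stokes equations at an irregular boundary. A flattening which preserves the divergence turns the geometry into a small forcing term in the constant coefficient Stokes system. This gives one linear decay estimate, and the criterion follows by an induction which treats interior and boundary points together. The proof needs no calculus of Sobolev multipliers, no solvability theory in irregular domains and no blow-up. It applies to every $C^{1,\gamma}$-boundary, $\gamma>0$, and it also shows that the singular boundary points have one-dimensional parabolic Hausdorff measure zero.
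\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\I=(0,T)$. We study the velocity $\bu$ and the pressure $\pi$ of an incompressible fluid which is driven by a force $\bff$ and adheres to the wall, so that
\begin{equation}\label{NS}
\partial_t\bu+(\bu\cdot\nabla)\bu=\Delta\bu-\nabla\pi+\bff,\quad \Div\bu=0\quad\text{in }\I\times\Omega,\qquad \bu=0\quad\text{on }\I\times\partial\Omega.
\end{equation}

Weak solutions go back to Leray \cite{Le}, and their partial regularity to Scheffer \cite{Sch} and Caffarelli--Kohn--Nirenberg \cite{CKN}; see also \cite{Lin,LS}. The theory rests on an $\varepsilon$-regularity criterion: a solution which obeys a local energy inequality, and is small in a scale invariant sense on one cylinder, is regular at the centre. Seregin \cite{Se2,Se3} proved such criteria at a flat boundary, and Seregin--Shilkin--Solonnikov \cite{SSS} at a boundary of class $C^2$.

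Breit \cite[Theorem 2.6]{Br} went well below $C^2$. His boundary charts are small Sobolev multipliers of class $\mathcal M^{2-1/p,p}$ with $p>\frac{15}{4}$. He flattens the boundary, develops a maximal regularity theory for the resulting Stokes system with rough coefficients and prescribed divergence, transforms the local energy inequality, and argues by blow-up, once at the boundary and once in the interior. Wang \cite{Wa} recently treated charts in $W^{2-1/p,p}$ with $p>3$ and forces with integrability exponent above $\frac52$. He observed that the blow-up limit can be made flat, so that higher integrability is needed for the flat Stokes system only. His proof still uses multiplier estimates, in two different classes, as well as compactness and a patching of interior and boundary estimates. Both papers bound the dimension of the singular set by $\frac53$, whereas the bound for $C^2$-boundaries is $1$.

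We give a direct proof of Breit's criterion. It occupies Sections \ref{sec:stokes} and \ref{sec:iteration} and has three ingredients.
\begin{itemize}
\item We transport the velocity by the Piola transform, so it stays solenoidal. The new coefficients are singular at the boundary, but only by negative powers of the distance. The resulting error is estimated by the fundamental theorem of calculus on vertical segments (Lemma \ref{lem:flat}).
\item We measure the solution by a norm $Z$ of $\nabla\bu$, $\partial_t\bu$, $\nabla^2\bu$ and $\nabla\pi$, which is finite by the definition of a suitable solution. The geometric error is a small multiple of $Z$, so we regard it as a force and never solve a system with variable coefficients. This gives a decay estimate for $Z$ around every point, at the boundary or not (Lemma \ref{lem:decay}).
\item The convective term is bounded by the local energy $E$. The energy inequality, used in the original coordinates, bounds $E$ on a smaller cylinder by terms which are superlinear in $Z$, $E$, the force and the mean velocity. One induction then controls $Z$ and $E$ on all scales.
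\end{itemize}
Apart from standard Sobolev and interpolation inequalities, we quote only the classical estimates for the constant coefficient Stokes system in a flat geometry (Proposition \ref{prop:flat}). In particular, we use neither the interior theorem of \cite{CKN} nor the recent linear theory in rough domains \cite{Br,BG,Li}.

The individual devices are known. The Piola transform is classical, and it is applied to the steady Stokes problem with a rough boundary in \cite{ANS}. The flattening map is, up to a rescaling, that of Maz'ya--Shaposhnikova \cite[Section 9.4.3]{MS}, which is also used in \cite{Br}. The splitting into a forced and a homogeneous Stokes flow comes from \cite{Se2,SSS}, and direct iterations at a flat boundary can be found in \cite{Se3,DW}. The absorption in Corollary \ref{cor:cacc} follows Simon \cite{Si}.

The argument sees only the H\"older norm of the gradient of the chart, so it covers all $C^{1,\gamma}$-domains. Section \ref{sec:remarks}, which is not needed for the criterion, draws two further consequences. The singular set has the same bound as for smooth boundaries, which settles the question raised in \cite[Section 6.1]{Br}, and suitable solutions exist in these domains.

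\section{Preliminaries and results}

\subsection{Conventions}
Throughout we fix exponents
\begin{equation}\label{exponents}
0<\gamma<1,\qquad 1<s\le\tfrac98\quad\text{with}\quad(1-\gamma)s<1,\qquad p>\tfrac52 .
\end{equation}
Unless stated otherwise, the constants hidden in $\lesssim$ depend only on these. We write $x=(x',x_3)$, $\HH=\{x_3>0\}$ and $K_\rho(x)=x+(-\rho,\rho)^3$, and $(g)_A$ is the mean of $g$ over $A$. The parabolic distance of two points $z=(t,x)$ and $\tilde z=(\tilde t,\tilde x)$ is $d(z,\tilde z)=\max\{|t-\tilde t|^{1/2},|x-\tilde x|_\infty\}$. For a cylinder $P=J\times U$ we abbreviate
\[
\|g\|_P:=\|g\|_{L^{3/2}(J;L^s(U))},\qquad \sigma:=\tfrac43+\tfrac3s,\qquad \bD(\bu,\pi):=(\partial_t\bu,\nabla^2\bu,\nabla\pi).
\]
The scaling of \eqref{NS} replaces $\bu,\pi,\bff$ by $\rho\bu,\rho^2\pi,\rho^3\bff$, evaluated at $(\rho^2t,\rho x)$.

\subsection{Boundary charts}\label{sec:charts}
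Given $\varphi:\R^2\to\R$, let $G=\{x_3>\varphi(x')\}$. We call $\partial\Omega$ \emph{$\delta$-flat at $x_0\in\partial\Omega$ on the scale $r$} if, in suitable Cartesian coordinates,
\begin{equation}\label{flat}
\Omega\cap K_r(x_0)=G\cap K_r(x_0),\qquad \|\nabla\varphi\|_{L^\infty(\R^2)}+r^\gamma[\nabla\varphi]_{C^{0,\gamma}(\R^2)}\le\delta .
\end{equation}
This property passes to smaller scales. For any $\delta>0$, a $C^{1,\gamma}$-boundary is $\delta$-flat at each of its points on small scales: make the tangent plane horizontal and cut off the chart.

The multiplier norm in \cite{Br} is
\[
\|\varphi\|_{\mathcal M^{2-1/p,p}}=\sup\big\{\|\nabla\varphi\cdot\bv\|_{W^{1-1/p,p}(\R^2)}:\ \|\bv\|_{W^{1-1/p,p}(\R^2)}=1\big\}.
\]
Let $p>3$. Take for $\bv$ the translates of a fixed cut-off function times a coordinate vector, and use the embedding $W^{1-1/p,p}(\R^2)\hookrightarrow C^{0,1-3/p}(\R^2)$. This gives
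\begin{equation}\label{mult}
\|\nabla\varphi\|_{L^\infty}+[\nabla\varphi]_{C^{0,1-3/p}}\le c_p\|\varphi\|_{\mathcal M^{2-1/p,p}},
\end{equation}
which is all that we need to know about multipliers.

\subsection{The main results}

\begin{definition}\label{def:suitable}
Let $\Gamma\subset\partial\Omega$ be relatively open and $\bff\in L^p(\I\times\Omega)$. A pair $(\bu,\pi)$ is a \emph{boundary suitable weak solution near $\Gamma$} if
\begin{enumerate}
\item $\bu\in L^\infty(\I;L^2(\Omega))\cap L^2(\I;W^{1,2}_{0,\Div}(\Omega))$;
\item $\pi$ and $\bD(\bu,\pi)$ belong to $L^{3/2}_{\rm loc}(\I;L^s(\Omega))$, and \eqref{NS} holds a.e.;
\item for all non-negative $\zeta\in C_c^\infty(\I\times\R^3)$ whose support does not meet $\I\times(\partial\Omega\setminus\Gamma)$, and a.e.\ $t\in\I$,
\begin{equation}\label{LEI}
\int_\Omega\zeta|\bu|^2(t)+2\int_0^t\!\!\int_\Omega\zeta|\nabla\bu|^2\le\int_0^t\!\!\int_\Omega\Big(|\bu|^2(\partial_t\zeta+\Delta\zeta)+(|\bu|^2+2\pi)\bu\cdot\nabla\zeta+2\zeta\bff\cdot\bu\Big).
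\end{equation}
\end{enumerate}
\end{definition}

In \cite{Br} the functions in (b) are required to lie in $L^{5/3}(\I;L^{15/14}(\Omega))$. Those solutions therefore satisfy Definition \ref{def:suitable} for every $s\le\frac{15}{14}$; see also Remark \ref{rem:pairs}. Here is Breit's criterion.\footnote{The arXiv text of \cite{Br} has $\R^3\setminus\Gamma$ in the condition on the support of $\zeta$ and in the bound for $r$. We read these in the intended sense: the support and the ball avoid $\partial\Omega\setminus\Gamma$.}

\begin{theorem}[{\cite[Theorem 2.6]{Br}}]\label{thm:main}
Let $\bff\in L^p(\I\times\Omega)$ with $p>\frac{15}4$, and let $s=\frac{15}{14}$. There are $\delta_0,\varepsilon_0>0$ with the following property. Let $(\bu,\pi)$ be a boundary suitable weak solution near $\Gamma$, where $\Gamma$ lies, after a rigid motion, in the graph of a function $\varphi$ with $\|\varphi\|_{W^{1,\infty}}\le\delta_0$ and $\|\varphi\|_{\mathcal M^{2-1/p,p}}\le\delta_0$. Let $x_0\in\Gamma$, $0<r\le\dist(x_0,\partial\Omega\setminus\Gamma)$ and $(t_0-r^2,t_0+r^2)\subset\I$. If
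\begin{equation}\label{smallB}
r^{-2}\int_{t_0-r^2}^{t_0+r^2}\!\!\int_{\Omega\cap B_r(x_0)}|\bu|^3+\bigg(r^{-5/3}\int_{t_0-r^2}^{t_0+r^2}\!\!\int_{\Omega\cap B_r(x_0)}|\pi|^{5/3}\bigg)^{9/5}<\varepsilon_0,
\end{equation}
then $\bu$ is H\"older continuous in a neighbourhood of $(t_0,x_0)$ in $\I\times\overline\Omega$.
\end{theorem}

We prove it in the following stronger form, in which $Q_r=(t_0-r^2,t_0+r^2)\times(\Omega\cap K_r(x_0))$.

\begin{theorem}\label{thm:eps}
Assume \eqref{exponents} and set $\alpha=\min\{\frac17,2-\frac5p\}$. There are $\delta,\varepsilon>0$, depending only on $\gamma,s,p$, with the following property. Let $(\bu,\pi)$ be a boundary suitable weak solution near $\Gamma$. Suppose that $\partial\Omega$ is $\delta$-flat at $x_0$ on the scale $r$, that $\partial\Omega\cap K_r(x_0)\subset\Gamma$, and that $(t_0-r^2,t_0+r^2)\subset\I$. If
\begin{equation}\label{small}
r^{-2/3}\|\bu\|_{L^3(Q_r)}+r^{-4/3}\|\pi\|_{L^{3/2}(Q_r)}+r^{3-5/p}\|\bff\|_{L^p(Q_r)}\le\varepsilon,
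\end{equation}
then $\bu$ is $\alpha$-H\"older continuous on $\overline{Q_{r/4}}$ with respect to $d$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:eps} implies Theorem \ref{thm:main}]
With $\gamma=1-\frac3p>\frac15$ we have \eqref{exponents}. Choose $r_1\le1$ with $r_1^{3-5/p}\|\bff\|_{L^p(\I\times\Omega)}\le\varepsilon/2$ and put $\rho=\min\{r/2,r_1\}$. Then $K_\rho(x_0)\subset B_r(x_0)$ and $r/\rho\le\max\{2,\sqrt T/r_1\}$.

The graph of $\varphi$ cuts $K_\rho(x_0)$ into two connected pieces which do not meet $\partial\Omega$. As $\Omega$ is a Lipschitz domain, exactly one of them lies in $\Omega$, and we may assume that it is the upper one. By \eqref{mult}, the boundary is $\delta$-flat at $x_0$ on the scale $\rho$ if $c_p\delta_0\le\delta$. H\"older's inequality and \eqref{smallB} give
\[
\rho^{-2/3}\|\bu\|_{L^3(Q_\rho)}+\rho^{-4/3}\|\pi\|_{L^{3/2}(Q_\rho)}\lesssim\rho^{-2/3}\|\bu\|_{L^3(Q_\rho)}+\rho^{-1}\|\pi\|_{L^{5/3}(Q_\rho)}\lesssim(r/\rho)\,\varepsilon_0^{1/3}.
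\]
So \eqref{small} holds on the scale $\rho$ if $\varepsilon_0$ is small in terms of $p$, $T$ and $\|\bff\|_{L^p}$.
\end{proof}

By \eqref{mult}, the next result contains \cite[Theorem 2.7]{Br} and lowers the dimension there from $\frac53$ to $1$.

\begin{theorem}\label{thm:partial}
Assume \eqref{exponents}, let $\partial\Omega$ be of class $C^{1,\gamma}$, and let $\bff\in L^p(\I\times\Omega)$.
\begin{enumerate}
\item For every boundary suitable weak solution near $\partial\Omega$, the relatively closed set $\Sigma$ of points in $\I\times\partial\Omega$ near which $\bu$ is not H\"older continuous satisfies $\mathcal H^1_{\rm para}(\Sigma)=0$.
\item Such a solution exists for every initial velocity $\bu_0\in L^2_{\Div}(\Omega)$.
\end{enumerate}
\end{theorem}

\section{The Stokes system in irregular domains}\label{sec:stokes}

From now on $G=\{x_3>\varphi(x')\}$, where
\begin{equation}\label{phi}
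\|\nabla\varphi\|_{L^\infty}+[\nabla\varphi]_{C^{0,\gamma}}\le\delta
\end{equation}
and $\delta$ is small. This condition survives translations and the scaling $\varphi\mapsto\varphi(\rho\,\cdot)/\rho$ for $\rho\le1$. For $z=(t,x)\in\R\times\overline G$ and $0<\rho\le1$ we set
\[
G_\rho(x)=G\cap K_\rho(x),\qquad Q_\rho(z)=(t-\rho^2,t+\rho^2)\times G_\rho(x).
\]
The set $G_\rho(x)$ lies over a square, between the graph of $\max\{\varphi,x_3-\rho\}$ and the plane at height $x_3+\rho$. Its vertical thickness is between $\rho/2$ and $2\rho$. Stretching vertical segments maps it onto a cube with an absolute bi-Lipschitz constant. Hence the Sobolev and Poincar\'e inequalities hold on $G_1(x)$ with uniform constants.

We call $(\bu,\pi)$ a \emph{strong solution} in $Q_\rho(z)$ with force $\bg$ if $\bu$, $\nabla\bu$, $\pi$ and $\bD(\bu,\pi)$ have finite norm $\|\cdot\|_{Q_\rho(z)}$ and
\begin{equation}\label{stokes}
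\partial_t\bu-\Delta\bu+\nabla\pi=\bg,\quad\Div\bu=0\quad\text{in }Q_\rho(z),\qquad\bu=0\quad\text{on }\partial G\cap K_\rho(x).
\end{equation}
With all norms taken over $Q_\rho(z)$, we define the scale invariant quantities
\begin{align*}
Z(z,\rho)&=\rho^{2-\sigma}\|\nabla\bu\|+\rho^{3-\sigma}\|\bD(\bu,\pi)\|,\\
L(z,\rho)&=\rho^{1-\sigma}\|\bu-(\bu)_{Q_\rho(z)}\|+\rho^{2-\sigma}\big(\|\nabla\bu\|+\|\pi-(\pi)_{G_\rho(x)}\|\big).
\end{align*}
Poincar\'e's inequality in space, applied to $\bu$ and $\pi$, and in time, applied to $(\bu)_{G_\rho(x)}$, shows that
\begin{equation}\label{LZ}
L(z,\rho)\lesssim Z(z,\rho).
\end{equation}

\subsection{The flat case}
Let $U_R$ be either the cube $K_R(0)$ or the half cube $K_R^+=K_R(0)\cap\HH$, and let $P_R=(-R^2,R^2)\times U_R$. We quote the following classical facts.

\begin{proposition}\label{prop:flat}
\begin{enumerate}
\item Let $J$ be an interval of length at most $2$ and $\bg\in L^{3/2}(J;L^s(\HH))$. The Stokes system in $J\times\HH$ with force $\bg$ and zero initial and boundary values has a solution $(\bv,q)$ with
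\[
\|\bv\|_{J\times\HH}+\|\nabla\bv\|_{J\times\HH}+\|\bD(\bv,q)\|_{J\times\HH}\lesssim\|\bg\|_{J\times\HH}.
\]
\item Let $(\bv,q)$ be a strong solution of the Stokes system in $P_{2R}$ with zero force. In the case of the half cube assume $\bv=0$ on $\{x_3=0\}$. Then
\[
\big\||\bv|+|\nabla\bv|+|\bD(\bv,q)|\big\|_{L^{3/2}_tL^{18}_x(P_R)}\le c(R,s)\big(\|\bv\|_{P_{2R}}+\|\nabla\bv\|_{P_{2R}}+\|q\|_{P_{2R}}\big).
\]
\end{enumerate}
\end{proposition}

Part (a) is the maximal regularity theorem in the half space \cite[Theorem 2.8]{GS}. Part (b) at a flat boundary is due to Seregin \cite{Se1}; see \cite[Theorem 2.3]{SS}. In the interior it follows from the estimates for the heat equation, because $q$ is harmonic; see also \cite{Se4}. The sources use balls and backward cylinders, and a finite covering gives our form.

The bound in (b) controls $\bv$ in $L^\infty_tL^{18}_x$. Since $\|\nabla\bv\|_{L^{18}}^2\lesssim\|\bv\|_{L^{18}}\|\bv\|_{W^{2,18}}$, it also gives
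\begin{equation}\label{L3}
\|\nabla\bv\|_{L^3_tL^{18}_x(P_R)}\le c(R,s)\big(\|\bv\|_{P_{2R}}+\|\nabla\bv\|_{P_{2R}}+\|q\|_{P_{2R}}\big).
\end{equation}

\subsection{Flattening}
The next lemma is the only place where the H\"older continuity of $\nabla\varphi$ is used.

\begin{lemma}\label{lem:flat}
Let $\varphi(0)=0$. There is a bi-Lipschitz map $\Phi$ of $\overline\HH$ onto $\overline G$ with $\Phi(0)=0$ and $|\nabla\Phi-\mathbb I|\lesssim\delta$ which has the following property. Put $P=J\times K_{1/2}^+$ and $P'=J\times\Phi(K_{1/2}^+)$, where $J$ is an interval. If $(\bu,\pi)$ is a strong solution in $P'$, vanishing on the part of the boundary which lies in $\partial G$, then there is a solenoidal field $\bv$ on $P$, vanishing on $\{y_3=0\}$, such that
\begin{equation}\label{error}
\|\nabla\bv-(\nabla\bu)\circ\Phi\|_P+\|\bD(\bv,\pi\circ\Phi)-\bD(\bu,\pi)\circ\Phi\|_P\lesssim\delta\big(\|\nabla\bu\|_{P'}+\|\bD(\bu,\pi)\|_{P'}\big).
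\end{equation}
\end{lemma}

\begin{proof}
Take a smooth function $\omega$ with integral $1$ and support in the unit disc, and set
\[
\psi(y)=\int_{\R^2}\omega(\xi)\,\varphi(y'+y_3\xi)\dd\xi,\qquad\Phi(y)=y+\psi(y)\be_3 .
\]
Then $\psi(\cdot,0)=\varphi$ and $|\nabla\psi|\lesssim\delta$, so $\Phi$ maps $\overline\HH$ onto $\overline G$ as claimed. Each first derivative of $\psi$ is a sum of terms $\int k_y(\xi)\,\partial_j\varphi(\xi)\dd\xi$, where $k_y(\xi)=y_3^{-2}k((\xi-y')/y_3)$ and $k$ is smooth and supported in the unit disc. The integral of $k_y$ does not depend on $y$. After differentiating in $y$ we may thus replace $\partial_j\varphi(\xi)$ by $\partial_j\varphi(\xi)-\partial_j\varphi(y')$, and we obtain
\begin{equation}\label{psi}
|\nabla^2\psi|\lesssim\delta\,y_3^{\gamma-1},\qquad|\nabla^3\psi|\lesssim\delta\,y_3^{\gamma-2}.
\end{equation}

Let $\bw=\bu\circ\Phi$ and define the Piola transform
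\[
\bv=(1+\partial_3\psi)\,\bw-(\bw\cdot\nabla\psi)\,\be_3 .
\]
Since $\partial_j\bw=(\partial_j\bu)\circ\Phi+\partial_j\psi\,(\partial_3\bu)\circ\Phi$, we have
\[
\Div\bv=(1+\partial_3\psi)\Div\bw-\nabla\psi\cdot\partial_3\bw=(1+\partial_3\psi)(\Div\bu)\circ\Phi=0 .
\]
By the chain rule and \eqref{psi}, both differences in \eqref{error} are pointwise bounded by a constant times
\begin{equation}\label{pointwise}
\delta\,|\bD(\bu,\pi)\circ\Phi|+\delta\,y_3^{\gamma-1}\big(|(\nabla\bu)\circ\Phi|+|\bw|/y_3\big).
\end{equation}
Fix $(t,y')$ outside a null set and let $m$ be the supremum of $|(\nabla\bu)\circ\Phi|$ on the segment $0<y_3<\frac12$. The fundamental theorem of calculus and $\bw(t,y',0)=0$ give
\[
|\bw|\le2y_3m,\qquad m^s\lesssim\int_0^{1/2}\big(|\nabla\bu|^s+|\nabla^2\bu|^s\big)\circ\Phi\dd y_3 .
\]
The last term of \eqref{pointwise} is therefore at most $3\delta\,y_3^{\gamma-1}m$, and $y_3^{\gamma-1}\in L^s(0,\frac12)$ by \eqref{exponents}. Integration in $y_3$, $y'$ and $t$ proves \eqref{error}. Finally, $|\bv|\lesssim y_3m$ shows that $\bv$ has zero trace on $\{y_3=0\}$.
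\end{proof}

\subsection{The decay estimate}

\begin{lemma}\label{lem:decay}
Let $(\bu,\pi)$ be a strong solution in $Q_\rho(z)$ with force $\bg$. For $0<\theta\le\frac1{32}$ we have
\begin{equation}\label{decay}
Z(z,\theta\rho)\lesssim\theta^{7/6}L(z,\rho)+\theta^{-3}\big(\delta Z(z,\rho)+\rho^{3-\sigma}\|\bg\|_{Q_\rho(z)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\rho=1$ and $z=(0,x)$, and we may subtract $(\pi)_{G_1(x)}$ from $\pi$. Write $L=L(z,1)$ and $\mathcal R=\delta Z(z,1)+\|\bg\|_{Q_1(z)}$. We first pass to a flat cylinder $P_{2R}$.
\begin{itemize}
\item If $K_{1/16}(x)\subset G$, we move the origin to $x$. We use full cubes, $R=\frac1{32}$, $\Phi=\mathrm{id}$ and $\bv=\bu-(\bu)_{Q_1(z)}$.
\item Otherwise $K_{1/16}(x)$ contains a point of $\partial G$, and we move the origin there. We use half cubes, $R=\frac14$, and $\Phi$, $\bv$ from Lemma \ref{lem:flat}.
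\end{itemize}
In both cases $G_\theta(x)\subset\Phi(U_R)$ and $\Phi(U_{2R})\subset G_1(x)$, as $\delta$ is small. With $q=\pi\circ\Phi$ and norms over $P_{2R}$ we have
\begin{align}
\|\nabla\bv-(\nabla\bu)\circ\Phi\|+\|\bD(\bv,q)-\bD(\bu,\pi)\circ\Phi\|&\lesssim\mathcal R,\label{d1}\\
\|\bv\|+\|\nabla\bv\|+\|q\|&\lesssim L+\mathcal R.\label{d2}
\end{align}
For the half cube, \eqref{d2} uses $\|\bv\|\lesssim\|\nabla\bv\|$, which follows from the boundary condition.

By \eqref{d1} and \eqref{stokes}, the function $\tilde\bg=\partial_t\bv-\Delta\bv+\nabla q$ satisfies $\|\tilde\bg\|_{P_{2R}}\lesssim\mathcal R$. Extend it by zero to a half space containing $U_{2R}$, namely $\HH$ in the second case. Let $(\bv_1,q_1)$ be the solution from Proposition \ref{prop:flat}(a), normalised by $(q_1)_{U_{2R}}=0$. Then
\begin{equation}\label{d3}
\|\bv_1\|+\|\nabla\bv_1\|+\|q_1\|+\|\bD(\bv_1,q_1)\|\lesssim\mathcal R\quad\text{on }P_{2R}.
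\end{equation}
The difference $(\bv_0,q_0)=(\bv-\bv_1,q-q_1)$ has zero force. Proposition \ref{prop:flat}(b) and \eqref{L3}, together with \eqref{d2} and \eqref{d3}, give
\[
\|\nabla\bv_0\|_{L^3_tL^{18}_x(P_R)}+\|\bD(\bv_0,q_0)\|_{L^{3/2}_tL^{18}_x(P_R)}\lesssim L+\mathcal R .
\]
Now consider $S=(-\theta^2,\theta^2)\times\Phi^{-1}(G_\theta(x))\subset P_R$, whose base has volume $\lesssim\theta^3$. By H\"older's inequality,
\[
\theta^{2-\sigma}\|\nabla\bv_0\|_S\lesssim\theta^{7/6}(L+\mathcal R),\qquad\theta^{3-\sigma}\|\bD(\bv_0,q_0)\|_S\lesssim\theta^{3/2}(L+\mathcal R).
\]
By \eqref{d1} and \eqref{d3}, the functions $(\nabla\bu)\circ\Phi$ and $\bD(\bu,\pi)\circ\Phi$ differ from $\nabla\bv_0$ and $\bD(\bv_0,q_0)$ by $\lesssim\mathcal R$ in the norm $\|\cdot\|_S$. Since $\sigma<5$, this proves \eqref{decay}.
\end{proof}

The same lemma bounds $Z$ by terms of lower order. We need this to start the iteration.

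\begin{corollary}\label{cor:cacc}
If $\delta$ is small enough, every strong solution in $Q_\rho(z_0)$ with force $\bg$ satisfies
\[
Z(z_0,\rho/2)\lesssim L(z_0,\rho)+\rho^{3-\sigma}\|\bg\|_{Q_\rho(z_0)}.
\]
\end{corollary}

\begin{proof}
Let $\rho=1$ and call the right-hand side $A$. Put
\[
N(z,r)=r^\sigma Z(z,r)=r^2\|\nabla\bu\|_{Q_r(z)}+r^3\|\bD(\bu,\pi)\|_{Q_r(z)} .
\]
Call $(z,r)$ admissible if $d(z,z_0)+2r\le1$, and let $M$ be the supremum of $N$ over the admissible pairs. Then $M\le Z(z_0,1)<\infty$. For admissible pairs we also have $r^\sigma L(z,r)\lesssim L(z_0,1)$.

Given an admissible $(z,r)$, cover $Q_r(z)$ by a bounded number of cylinders $Q_{r/64}(z_i)$ with $z_i\in Q_r(z)$. The pairs $(z_i,r/2)$ are admissible, so Lemma \ref{lem:decay} with $\theta=\frac1{32}$ gives
\[
N(z,r)\lesssim\sum_iN(z_i,r/64)\lesssim\sum_i\big(A+\delta N(z_i,r/2)\big)\lesssim A+\delta M .
\]
Hence $M\lesssim A$ for small $\delta$. The claim follows because $(z_0,\frac12)$ is admissible.
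\end{proof}

\section{Iteration \& proof of Theorem \ref{thm:eps}}\label{sec:iteration}

We translate and scale so that $(t_0,x_0)=0$ and $r=1$. Then \eqref{phi} holds, and we only consider cylinders $Q_\rho(z)$ with $d(z,0)+\rho\le1$. On those contained in $Q_{1/2}(0)$, the pair $(\bu,\pi)$ is a strong solution with force $\bg=\bff-(\bu\cdot\nabla)\bu$. We introduce the scale invariant quantities
\[
E(z,\rho)=\frac1\rho\esssup_{|\tau-t|<\rho^2}\int_{G_\rho(x)}|\bu(\tau)|^2+\frac1\rho\int_{Q_\rho(z)}|\nabla\bu|^2,\qquad F(z,\rho)=\rho^{3-5/p}\|\bff\|_{L^p(Q_\rho(z))}.
\]

\begin{lemma}\label{lem:energy}
With $Z$, $E$ and $F$ on the right-hand sides evaluated at $(z,\rho)$, we have
\begin{align}
\rho^{3-\sigma}\|\bg\|_{Q_\rho(z)}&\lesssim E+F,\label{force}\\
E(z,\rho/2)&\lesssim\rho^2|(\bu)_{Q_\rho(z)}|^2+Z^2+E^{3/2}+(Z+F)E^{1/2}.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=1$ and take all norms over $Q=Q_1(z)$. Interpolation between $L^\infty_tL^2_x$ and $L^2_tL^6_x$ bounds $\bu$ by a multiple of $E^{1/2}$ in $L^3$ and in $L^6_tL^{18/7}_x$. As $s\le\frac98$,
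\begin{equation}\label{conv}
\|(\bu\cdot\nabla)\bu\|_Q\lesssim\|\bu\|_{L^6_tL^{18/7}_x}\|\nabla\bu\|_{L^2}\lesssim E^{1/2}\|\nabla\bu\|_{L^2},
\end{equation}
which gives \eqref{force}.

Next we use \eqref{LEI} with a cut-off function which is supported in $\{d(\cdot,z)<1\}$ and equals $1$ on $Q_{1/2}(z)$. Since $\int_\Omega\bu\cdot\nabla\zeta\dd x=0$, we may subtract the spatial mean from the pressure. This gives
\begin{equation}\label{raw}
E(z,\tfrac12)\lesssim\|\bu\|_{L^2}^2+\|\bu\|_{L^3}^3+\big(\|\pi-(\pi)_{G_1(x)}\|_{L^{3/2}}+F\big)\|\bu\|_{L^3}.
\end{equation}
The embedding $W^{1,1}\hookrightarrow L^{3/2}$ yields
\begin{equation}\label{pressure}
\|\pi-(\pi)_{G_1(x)}\|_{L^{3/2}}\lesssim Z .
\end{equation}
By \eqref{LZ}, the function $\bw=\bu-(\bu)_Q$ is bounded by a multiple of $Z$ in $W^{1,1}_tL^1_x\hookrightarrow L^\infty_tL^1_x$ and in $L^{3/2}_tW^{2,1}_x\hookrightarrow L^{3/2}_tL^3_x$. Therefore
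\[
\|\bw\|_{L^2}^2\le\int\|\bw\|_{L^1_x}^{1/2}\|\bw\|_{L^3_x}^{3/2}\dd t\lesssim Z^2 .
\]
Inserting these bounds into \eqref{raw} proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Let $\varepsilon\le1$ and fix $z\in\overline{Q_{1/4}(0)}$. No constant below depends on $z$.

\emph{Step 1: the first scale.} By \eqref{small} and \eqref{raw} we have $E(0,\frac12)\lesssim\varepsilon^2$. In view of \eqref{small} and \eqref{force}, the norms $\|\cdot\|_{Q_{1/2}(0)}$ of $\bu$, $\nabla\bu$, $\pi$ and $\bg$ are all $\lesssim\varepsilon$. We apply Corollary \ref{cor:cacc} in $Q_{1/4}(z)\subset Q_{1/2}(0)$ and find
\begin{equation}\label{start}
Z(z,\tfrac18)+|(\bu)_{Q_{1/8}(z)}|\lesssim\varepsilon,\qquad E(z,\tfrac18)\lesssim\varepsilon^2 .
\end{equation}

\emph{Step 2: choice of $\theta$ and $\delta$.} By \eqref{LZ}, the coefficient of $Z(z,\rho)$ on the right of \eqref{decay} is at most $c(\theta^{7/6}+\theta^{-3}\delta)$. We fix first $\theta\le\frac1{32}$ and then $\delta$ so that this is at most $\frac12\theta^{8/7}$. From now on constants may depend on $\theta$, and we have
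\begin{equation}\label{contract}
Z(z,\theta\rho)\le\tfrac12\theta^{1+\alpha}Z(z,\rho)+c\,\rho^{3-\sigma}\|\bg\|_{Q_\rho(z)}.
\end{equation}
Let $\rho_k=\theta^k/8$ and $\bb_k=(\bu)_{Q_{\rho_k}(z)}$, and write $Z_k$, $E_k$, $F_k$ for the values of $Z$, $E$, $F$ at $(z,\rho_k)$. By the choice of $\alpha$ we have $F_k\le\varepsilon\rho_k^{1+\alpha}$. By \eqref{LZ},
\begin{equation}\label{osc}
|\bb_{k+1}-\bb_k|\lesssim\big(|\bu-\bb_k|\big)_{Q_{\rho_k}(z)}\lesssim Z_k/\rho_k .
\end{equation}

\emph{Step 3: induction.} We claim that, if $\varepsilon$ is small enough,
\begin{equation}\label{claim}
Z_k\le\varepsilon^{3/4}\rho_k^{1+\alpha},\qquad E_k\le\varepsilon\rho_k^{1+\alpha}\qquad\text{for all }k\ge0 .
\end{equation}
For $k=0$ this follows from \eqref{start}. Assume it for all indices up to $k$. Summing \eqref{osc} gives $|\bb_k|\lesssim\varepsilon^{3/4}$, with a constant independent of $k$. Now \eqref{contract} and Lemma \ref{lem:energy} yield
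\begin{align*}
Z_{k+1}&\le\tfrac12\theta^{1+\alpha}Z_k+c\,(E_k+F_k)\le\big(\tfrac12\varepsilon^{3/4}+c\,\varepsilon\big)\rho_{k+1}^{1+\alpha},\\
E_{k+1}&\le c\,\big(\rho_k^2|\bb_k|^2+Z_k^2+E_k^{3/2}+(Z_k+F_k)E_k^{1/2}\big)\le c\,\varepsilon^{5/4}\rho_{k+1}^{1+\alpha}.
\end{align*}
The constants do not depend on $k$, so for small $\varepsilon$ we obtain \eqref{claim} for $k+1$.

\emph{Step 4: H\"older continuity.} By \eqref{osc} and \eqref{claim}, the mean oscillation of $\bu$ over $Q_{\rho_k}(z)$ is $\lesssim\rho_k^\alpha$. We conclude as in Campanato's theorem. The means $\bb_k(z)$ converge, with error $\lesssim\rho_k^\alpha$, to a bounded function $\bar\bu(z)$ which equals $\bu$ almost everywhere. If $z,\tilde z\in\overline{Q_{1/4}(0)}$ and $\rho_{k+2}<d(z,\tilde z)\le\rho_{k+1}$, then $Q_{\rho_{k+1}}(\tilde z)\subset Q_{\rho_k}(z)$. Hence $|\bb_{k+1}(\tilde z)-\bb_k(z)|\lesssim\rho_k^\alpha$, and so $|\bar\bu(z)-\bar\bu(\tilde z)|\lesssim d(z,\tilde z)^\alpha$.
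\end{proof}

\begin{remark}\label{rem:pairs}
Before specialising to $(\frac53,\frac{15}{14})$, \cite{Br} allows other pairs of exponents $r_*,s_*>1$ in Definition \ref{def:suitable}(b). These are covered too. Choose $s\le s_*$. The proof uses (b) only to know that $\|\bD(\bu,\pi)\|_{Q_{1/2}(0)}<\infty$. Under \eqref{small}, the functions $\bu$, $\nabla\bu$, $\pi$ and $\bg$ have finite norm $\|\cdot\|_{Q_1(0)}$. The required finiteness then follows by applying Corollary \ref{cor:cacc} to mollifications of $(\bu,\pi)$ in time.
\end{remark}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The size of the singular set}

\begin{proof}[Proof of Theorem \ref{thm:partial}(a)]
We show that there is $\eta>0$ such that $z_0\in\I\times\partial\Omega$ does not belong to $\Sigma$ if
\begin{equation}\label{ckn}
\limsup_{\rho\to0}\frac1\rho\int_{Q_\rho(z_0)}|\nabla\bu|^2<\eta .
\end{equation}
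Vitali's covering lemma then gives $\mathcal H^1_{\rm para}(\Sigma)=0$, exactly as in \cite[Section 6]{CKN}.

After scaling we may assume that the boundary is $\delta$-flat at $x_0$ on the scale $1$ and that $Z(z_0,1)<\infty$. We may also assume that $\rho^{-1}\int_{Q_\rho(z_0)}|\nabla\bu|^2+F(z_0,\rho)^2\le\eta$ for all $\rho\le1$. Put $W(\rho)=Z(z_0,\rho)^2+E(z_0,\rho)$. Since $\bu$ vanishes on the bottom of $G_1(x_0)$, we have $\|\bu\|_{L^2_tL^6_x}\lesssim\eta^{1/2}$ on $Q_1(z_0)$. With $W=W(1)$, interpolation and \eqref{conv} give
\[
\|\bu\|_{L^2}^2\lesssim\eta,\qquad\|\bu\|_{L^3}\lesssim(\eta W)^{1/4},\qquad\|\bg\|_{Q_1(z_0)}^2\lesssim\eta W+\eta .
\]
We insert this into \eqref{contract} and \eqref{raw}, and use \eqref{pressure} and Young's inequality. For small $\eta$ we obtain
\[
W(\theta)\le\tfrac14W+c\,\big(\eta+\eta W+(\eta W)^{3/4}+(W+\eta)^{1/2}(\eta W)^{1/4}\big)\le\tfrac12W+c\,\eta .
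\]
The same holds on every scale, so $W(\rho)\lesssim\eta$ for $\rho=\theta^k$ with $k$ large. If $\eta$ is small, the suitable solution $(\bu,\pi-(\pi)_{G_\rho(x_0)})$ satisfies \eqref{small} on this scale, and Theorem \ref{thm:eps} applies.
\end{proof}

\subsection{Existence}
Here we use two more classical results, both of them stationary. The first is the Schauder theorem \cite{GM}, \cite[Theorem 1.4(b)]{CD}: in a bounded $C^{1,\gamma}$-domain, the weak solution of the steady Stokes system with zero boundary values and force $\Div\mathbf F$, $\mathbf F\in C^{0,\gamma}(\overline\Omega)$, lies in $C^{1,\gamma}(\overline\Omega)\times C^{0,\gamma}(\overline\Omega)$. The second is the boundedness of the Helmholtz projection $\mathbb P$ on $L^s(\Omega)$ for bounded $C^1$-domains \cite{SiSo}.

\begin{proof}[Proof of Theorem \ref{thm:partial}(b)]
We may assume $\gamma\le\frac12$. In this proof $\|\cdot\|=\|\cdot\|_{\I\times\Omega}$, pressures have zero mean, and constants may depend on $\Omega$ and $T$.

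\emph{Step 1: eigenfunctions.} Let $-\Delta\bw_j+\nabla q_j=\lambda_j\bw_j$ be the eigenfunctions of the Stokes operator. Let $\Pi_n$ be the $L^2$-projection onto the span of the first $n$ of them. As $\bw_j\in L^6$ is the divergence of a $C^{0,1/2}$-field, the Schauder theorem gives $\nabla\bw_j,q_j\in C^{0,\gamma}(\overline\Omega)$. The pressure $q_j$ is harmonic and $\Delta\nabla\bw_j=\nabla^2q_j-\lambda_j\nabla\bw_j$. Interior gradient estimates therefore yield
\[
|\nabla^2\bw_j|+|\nabla q_j|\le c_j\dist(\cdot,\partial\Omega)^{\gamma-1}\in L^s(\Omega).
\]

\emph{Step 2: a linear estimate.} Let $\bv\in L^2(\I;W^{1,2}_{0,\Div})\cap W^{1,2}(\I;L^2)$ and $q$ have compact support in time and solve the Stokes system with force $\bg\in L^2(\I\times\Omega)$. We claim that
\begin{equation}\label{global}
\|\bD(\bv,q)\|+\|q\|\lesssim\|\nabla\bv\|+\|\bg\|.
\end{equation}
Assume first that the left-hand side is finite. Corollary \ref{cor:cacc} and a finite covering bound $\|\bD(\bv,q)\|$ by a multiple of $\|\nabla\bv\|+\|q\|+\|\bg\|$. (Around interior points we take a constant $\varphi$ whose graph lies below the cube.) Next, $\nabla q=(1-\mathbb P)(\bg+\Delta\bv)$ at a.e.\ time. Thus $q=\Lambda(\bg+\Delta\bv)$ with a bounded operator $\Lambda:L^s\to W^{1,s}$, which is compact as an operator into $L^s$. By Ehrling's lemma,
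\[
\|\Lambda\Delta\bv\|_{L^s}\le\kappa\|\bv\|_{W^{2,s}}+c_\kappa\|\bv\|_{L^s}\qquad\text{for every }\kappa>0,
\]
and absorption gives \eqref{global}.

In general, $\Pi_n\bv$ solves the Stokes system with force $\Pi_n\bg+(1-\mathbb P)\bg$, and these forces tend to $\bg$ in $L^2$. By Step 1 the left-hand side of \eqref{global} is finite for $\Pi_n\bv$ and its pressure. We let $n\to\infty$.

\emph{Step 3: Leray's approximation.} Galerkin's method gives a solution of
\[
\partial_t\bu_n-\Delta\bu_n+\nabla\pi_n=\bg_n:=\bff-(\Pi_n\bu_n\cdot\nabla)\bu_n,\qquad\Div\bu_n=0,\qquad\bu_n(0)=\bu_0,
\]
which is bounded in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_{0,\Div}$ uniformly in $n$. For each $n$ the field $\Pi_n\bu_n$ is bounded, so $\bg_n\in L^2(\I\times\Omega)$ and $\partial_t\bu_n,\pi_n\in L^2_{\rm loc}(\I;L^2)$. Testing with $\zeta\bu_n$ gives \eqref{LEI} as an equality, with $|\bu_n|^2\Pi_n\bu_n$ in place of $|\bu|^2\bu$.

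The projection $\Pi_n$ increases neither $\|\bu_n\|_{L^2}$ nor $\|\nabla\bu_n\|_{L^2}$. So $\|\bg_n\|$ is uniformly bounded, as in \eqref{conv}. We apply \eqref{global} to $\chi(\bu_n,\pi_n)$ with $\chi\in C_c^\infty(\I)$. This bounds $\pi_n$ and $\bD(\bu_n,\pi_n)$ in $L^{3/2}_{\rm loc}(\I;L^s)$, and hence $\pi_n$ in $L^{3/2}_{\rm loc}(\I;L^{3/2})$. Moreover, $\partial_t\bu_n$ is bounded in $L^{4/3}(\I;(W^{1,2}_{0,\Div})^*)$.

By the Aubin--Lions lemma and the uniform $L^{10/3}$-bound, along a subsequence both $\bu_n$ and $\Pi_n\bu_n$ converge to some $\bu$ in $L^3(\I\times\Omega)$. The pressures converge weakly in $L^{3/2}_{\rm loc}(\I;L^{3/2})$. These convergences allow us to pass to the limit in the equations and the initial condition and, by lower semicontinuity, in \eqref{LEI}.
\end{proof}

\subsection{The assumption on the boundary}
The exponent $\gamma$ enters Theorem \ref{thm:eps} only through the condition $y_3^{\gamma-1}\in L^s(0,\frac12)$ in Lemma \ref{lem:flat}. Since $s$ may be close to $1$, every $\gamma>0$ is allowed. The condition fails for $\gamma=0$, and we make no claim about general $C^1$ or Lipschitz boundaries. Nor do we reprove the linear theory of \cite[Section 3]{Br}, which is stated for other multiplier classes as well and is not needed here.

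\end{document}
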